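# Finite dimensional representations of DAHA and the modular group: Zariski density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Zariski closure of the modular group in the spherical part of the finite dimensional DAHA modules attached to elliptic numbers, for all reduced root systems. Outside finitely many values of the parameter, it is as large as the symmetries of the Dynkin diagram allow.

## Introduction

The braid group $B_3$ acts by automorphisms on Cherednik's double affine Hecke algebra, or DAHA. A finite dimensional simple module whose isomorphism class is fixed by this action carries a projective representation of $B_3$, and so does its spherical part. This produces representations of the modular group which depend on a parameter $q$. In type $A$ their matrices are values of Macdonald polynomials [Ki], [C1]. They occur in refined Chern–Simons theory [AS] and, at roots of unity, in the $SU(N)$ quantum representations of the punctured torus. Special values of $q$ give modular matrices of vertex algebras [KSY], [SXY].

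A basic problem is to find the closure of the image. In rank one it has been studied through the $SU(2)$ and $SO(3)$ theories. See [Sa], [Ko] for the one-holed torus, and [LW], [KM], [DGS] for density theorems. For general root systems, to our knowledge, even irreducibility was unknown. The classical argument of [R] needs a Dehn twist to separate the colors, which fails in higher rank. Moreover, the modules need not have a basis of Macdonald polynomials.

We solve this problem for the modules which deform the finite dimensional simple quotients of the polynomial representation of the rational DAHA with equal parameters. By [VV] they are labelled by the positive fractions $c=k/m$ whose denominator is an elliptic number. Their spherical part splits into isotypic components under the automorphism group of the Dynkin diagram. Theorem 1.2.2 says that, for all but finitely many $q$, the modular group is Zariski dense in the product of the projective linear groups of the multiplicity spaces. There is no exception in the root system, in $m$, or in $k$. Corollary 5.1.1 is an application to $SU(N)$ quantum representations. We do not determine the finite set of excluded values of $q$.

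The argument has three steps. First we let $q$ tend to $1$. In rank one such a limit of the group appears in [Sa]. Here we take the limit of the Lie algebra of its Zariski closure, which is much larger. It contains an $\mathfrak{sl}_2$-triple and all even power sums of the roots. These operators also occur in the KZB connections of [CEE], [TY]. Next we prove irreducibility, using the convolution of invariants of Arnold and Givental [G] and Springer's eigenvectors [Sp]. Finally we identify the Lie algebra. In exceptional types it visibly contains an operator of rank one. In types $B,C,D$ the other candidates are excluded by a sign, and in type $A$ by a quadratic relation.

## Notation

Let $\Phi$ be an irreducible reduced root system in a Euclidean space $E$ of dimension $n$, with $(\alpha,\alpha)=2$ for short roots. Let $W$, $Q$, $h$, $\rho$, $\vartheta$ be the Weyl group, the root lattice, the Coxeter number, the half sum of the positive roots and the highest short root. Vectors are also viewed as linear functions on $E$.

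Let $\Gamma$ be the automorphism group of the Dynkin diagram. For a $\Gamma$-module $M$ and an irreducible representation $\chi$ we put $M_\chi=\mathrm{Hom}_\Gamma(\chi,M)$. Zero spaces are omitted from products over $\chi$.

Put $J=\mathbb C[E]^{W\rtimes\Gamma}$, with augmentation ideal $\mathfrak m$. Elements of $\mathfrak m^2$ are called decomposable. We write
$$e(x)=(x,x),\qquad \{f,g\}=(\nabla f,\nabla g),\qquad P_d=\sum_{\alpha\in\Phi}(\alpha,\alpha)\,\alpha^d\quad(d=2,4,6,\dots).$$

An elliptic number is the order of an element of $W$ which fixes no nonzero vector and has an eigenvector on which no root vanishes. We fix an elliptic number $m$ and an integer $k>0$ prime to $m$, and we put $c=k/m$. "Almost all" means all but finitely many.

## Contents

1. Finite dimensional modules and the modular group
2. The Lie algebra at $q=1$
3. Irreducible Lie algebras with an $\mathfrak{sl}_2$-triple
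4. Computations
5. Quantum representations

## 1. Finite dimensional modules and the modular group

### 1.1. Reminder on Dunkl operators

The rational DAHA is generated by $W$, the polynomials, and the operators
$$y_a=\partial_a-c\sum_{\alpha>0}(\alpha,a)\,\alpha^{-1}(1-s_\alpha),\qquad a\in E.$$
Its module $\mathbb C[E]$ has a unique simple quotient $L$, which is a graded algebra with an action of $\Gamma$. By [VV, thm. 2.8.1, rem. 2.8.2(a)], where the parameter has the opposite sign, $L$ is finite dimensional. By [VV, sec. 1.1] we have $m=N$ in type $A_{N-1}$, the integer $m$ divides $2n$ in types $B_n,C_n$, and it divides $n$ or $2n-2$ in type $D_n$.

Put $R=L^W$ and $D=n(hc-1)$. Let $\eta$ act in degree $i$ by $i-D/2$. Let $\Delta=\sum y_i^2$, for an orthonormal basis. On invariants we have $\Delta=\sum\partial_i^2-2c\sum_{\alpha>0}\alpha^{-1}\partial_\alpha$. Hence, for invariant $f,g$,
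$$[\Delta,f]=\Delta(f)+2\{f,\cdot\},\qquad [[\Delta,f],g]=2\{f,g\}.\tag{1.1.1}$$
The operators $(e,\eta,-\Delta/4)$ form an $\mathfrak{sl}_2$-triple on $L$. The next lemma is known, compare [BEG].

**1.1.2. Lemma.** *The top degree of $L$ is $D$, and $L_D=\mathbb Ce^{D/2}$. The coefficient of $e^{D/2}$ in $fg$ is a nondegenerate $\Gamma$-invariant form on $R$. The operator $\Delta$ and all multiplication operators are self-adjoint.*

*Proof :* The first claim follows from $\mathfrak{sl}_2$-theory, since $L_0=\mathbb C$. A nonzero homogeneous element killed by all linear functions generates $L$ under $W$ and the $y_a$, so it has degree $D$. Thus the form is nondegenerate on $L$, hence on $R$. For invariant $f,g$ we have
$$\Delta(f)g-f\Delta(g)=\sum_i y_i(g\,\partial_if-f\,\partial_ig).$$
The right hand side has no component of degree $D$, because $L_{D+1}=0$. ∎

### 1.2. Reminder on the DAHA and its automorphisms

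We use the conventions of [C2, sec. 1], with the root lattice in place of the weight lattice. Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $\alpha_0=1-\vartheta$. Put $\nu_i=(\alpha_i,\alpha_i)/2$ and $\nu_0=1$. For $u\in\mathbb C^\times$ put
$$q=u^{2m},\qquad t_i^{1/2}=u^{-k\nu_i}.$$
The algebra $\mathbf H_u$ is generated by the group algebra $\bigoplus_{a\in Q}\mathbb CX_a$ and by $T_0,\dots,T_n$. The $T_i$ satisfy the braid relations and
$$(T_i-t_i^{1/2})(T_i+t_i^{-1/2})=0,\qquad T_iX_a-X_{s_ia}T_i=(t_i^{1/2}-t_i^{-1/2})\frac{X_{s_ia}-X_a}{X_{\alpha_i}-1},$$
where $X_{a+j}=q^jX_a$. The Bernstein elements of the algebra generated by the $T_i$ are written $Y_a$.

There is an anti-involution $\phi$ which exchanges $X_a$ and $Y_a^{-1}$ and fixes $T_1,\dots,T_n$. There is an automorphism $\tau_+$ which fixes the $X_a$ and $T_1,\dots,T_n$, and maps $T_0$ to $X_{\alpha_0}^{-1}T_0^{-1}$. Put $\tau_-=\phi\tau_+\phi$. Then $\tau_+$ and $\tau_-^{-1}$ satisfy the relation of $B_3$.

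The polynomial representation $\bigoplus\mathbb CX_a$ is induced from the character $T_i\mapsto t_i^{1/2}$, $0\le i\le n$. Let $\mathrm{ev}$ be the linear form $X_a\mapsto u^{2k(a,\rho)}$ on it. Let $\mathbf L_u$ be the quotient by the largest submodule contained in $\ker(\mathrm{ev})$. Its spherical part is
$$\mathbf V_u=\{v\in\mathbf L_u\,;\ T_iv=t_i^{1/2}v\ \text{ for } i\neq0\}.$$
The group $\Gamma$ acts on both spaces.

**1.2.1. Proposition.** *The following hold for almost all $u$.*

*(a) The module $\mathbf L_u$ is simple of dimension $\dim L$, and $\mathbf V_u\simeq R$ as $\Gamma$-modules.*

*(b) There are invertible operators $\gamma_\pm$ on $\mathbf L_u$, unique up to scalars, such that $\gamma_\pm x\gamma_\pm^{-1}=\tau_\pm(x)$ for $x\in\mathbf H_u$. They preserve $\mathbf V_u$ and commute with $\Gamma$. In suitable bases they are rational in $u$.*

We get a homomorphism $B_3\to\prod_\chi PGL(\mathbf V_{u,\chi})$.

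**1.2.2. Theorem.** *For almost all $u$, the image of $B_3$ is Zariski dense in $\prod_\chi PGL(\mathbf V_{u,\chi})$.*

In particular the homomorphism factors through $PSL_2(\mathbb Z)$, and each nonzero $\mathbf V_{u,\chi}$ is irreducible.

### 1.3. The deformation

*Proof of 1.2.1 :* We pass from $L$ to a DAHA module by the constructions of Cherednik and Lusztig, as in [VV, 2.2.4, 2.3.1]. Power series act on $L$. So we can define on $L$ the trigonometric Dunkl operators
$$\xi_a=y_a-c\sum_{\alpha>0}(\alpha,a)\Big(\frac1{1-\exp(-\alpha)}-\frac1\alpha\Big)(1-s_\alpha)+c(\rho,a)$$
and $s_0=\exp(\vartheta)s_\vartheta$. With $s_1,\dots,s_n$ they satisfy the relations of the degenerate DAHA, see [O]. This module is simple, because the $y_a$ and the polynomials can be recovered from these operators. The vector $1$ has $\xi$-weight $c\rho$. All weights lie in its orbit under the affine Weyl group, so they are real.

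Let $u>0$, $u\ne1$. Put
$$X_a=q^{\xi_a},\qquad T_i=t_i^{1/2}+f_i(\xi)(s_i-1),\qquad f_i=\frac{t_i^{1/2}q^{\alpha_i}-t_i^{-1/2}}{q^{\alpha_i}-1}\cdot\frac{\alpha_i}{\alpha_i-c\nu_i}.$$
The function $f_i$ is analytic and positive on $E$. By [L, sec. 9] these operators satisfy the relations of $\mathbf H_u$, each of which involves a finite parabolic subgroup only. They determine the $\xi_a$ and the $s_i$. So we get a simple $\mathbf H_u$-module with spherical part $R$.

The vector $e^{D/2}$ is fixed by $s_0,\dots,s_n$. Thus our module is a quotient of the polynomial representation. Since $q^{c\rho}$ is one of its $X$-weights, the form $\mathrm{ev}$ factors through it. Hence it is $\mathbf L_u$, and the identification commutes with $\Gamma$.

Put $\gamma_+=q^{(\xi,\xi)/2}$. The relation between $T_i$ and $X_a$ extends by interpolation to analytic functions of $\xi$. The function $\gamma_+$ is $W$-invariant, and $s_0(\gamma_+)=\gamma_+X_{\alpha_0}$. It follows that conjugation by $\gamma_+$ is $\tau_+$.

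The vector $e^{D/2}$ has $Y$-weight $q^{-c\rho}$. So the dual of $\mathbf L_u$, twisted by $\phi$, is a simple module with the $X$-weight $q^{c\rho}$, and all its $X$-weights lie in $q^E$. The previous paragraph applies to it. Therefore the $Y_a$ have positive eigenvalues on $\mathbf L_u$, and $\tau_-$ is conjugation by
$$\gamma_-=\exp\big(-(\log Y,\log Y)/(2\log q)\big).$$
This proves (a) and the existence of $\gamma_\pm$ for $u>0$, $u\neq 1$. Both operators commute with $T_1,\dots,T_n$ and with $\Gamma$.

For arbitrary $u$, the dimension of $\mathbf L_u$ is the rank of the matrix $(\mathrm{ev}(xX_a))$, where $x$ runs over a PBW basis. Its entries are Laurent polynomials in $u$. So the rank is $\dim L$ for almost all $u$, and the $\mathbf L_u$ are specializations of a module over $\mathbb C(u)$. The remaining claims are open conditions or linear systems over $\mathbb C(u)$. They hold for infinitely many $u$, hence for almost all $u$. Uniqueness is Schur's lemma. ∎

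## 2. The Lie algebra at $q=1$

### 2.1. The limit

Let $\mathfrak g\subset\mathrm{End}(R)$ be the Lie algebra generated by $\Delta$ and all the $P_d$. It commutes with $\Gamma$. It contains $\eta$, and its generators have nonzero degrees, so it is perfect.

**2.1.1. Theorem.** *We have $\mathfrak g=\bigoplus_\chi\mathfrak{sl}(R_\chi)$.*

This is proved in sections 2.2, 3 and 4. We first deduce 1.2.2 from it.

*Proof of 1.2.2 :* Let $\varpi=\prod_{\alpha>0}\big(2\sinh(\alpha/2)/\alpha\big)^{-c}$, an invertible element of $R$. On invariants, $(\xi,\xi)$ and $\Delta$ are gauge transforms of the trigonometric and the rational Calogero–Moser Hamiltonians [O]. Comparing the two gauges we get
$$\Lambda:=\varpi\,(\xi,\xi)\,\varpi^{-1}=\Delta-c(c+1)\sum_{\alpha>0}(\alpha,\alpha)\Big(\frac1{4\sinh^2(\alpha/2)}-\frac1{\alpha^2}\Big).$$
The even Bernoulli numbers are nonzero. So, for each even $d\ge2$, the component of $\Lambda$ of degree $d$ is a nonzero multiple of $P_d$. Since $[\Lambda,e]=4\eta$, the Lie algebra generated by $\Lambda$ and $e$ is graded, and it contains $\mathfrak g$. By 2.1.1, the iterated brackets of $(\xi,\xi)$ and $e$ span $\bigoplus\mathfrak{sl}(R_\chi)$.

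Let $u>0$ tend to $1$ in the model of section 1.3. Then $T_i$ tends to $s_i$. So $Y_a$ tends to the unipotent operator $\exp(\pm a)$, and $(\log Y,\log Y)$ tends to $e$. For $u$ close to $1$, the iterated brackets of $(\xi,\xi)$ and $(\log Y,\log Y)$ therefore span $\bigoplus\mathfrak{sl}(R_\chi)$ as well. If a matrix $A$ has real eigenvalues, the Zariski closure of the group generated by $\exp A$ contains $\exp(\mathbb CA)$. Thus the image of $B_3$ is Zariski dense for all real $u\ne1$ close to $1$.

It remains to recall why density is an open condition on $u$. Discard the trivial factors of $\prod PGL(\mathbf V_{u,\chi})$. By Jordan's theorem there is an integer $r>0$ such that $r$-th powers commute in every finite subgroup of a factor. A subgroup is Zariski dense if and only if

- its adjoint action spans $\bigoplus_\chi\mathrm{End}(\mathfrak{pgl}(\mathbf V_{u,\chi}))$, and
- in each factor it has two elements whose $r$-th powers do not commute.

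Indeed, the first condition makes the Lie algebra of the closure a sum of factors, and the second one shows that no factor is missing. Both conditions are Zariski open in $u$. ∎

**2.1.2. Remark.** For a fixed $j\geq1$, the same proof applies to the group generated by $\gamma_+^j$ and $\gamma_-^j$.

### 2.2. Irreducibility

Let $\mathfrak p\subset J$ be the smallest subspace which contains the $P_d$ and is closed under $\{\,,\}$. By (1.1.1), multiplication by any element of $\mathfrak p$ belongs to $\mathfrak g$. The following is checked type by type in section 4.

**2.2.1. Proposition.** *(a) The space $\mathfrak p$ generates the algebra $J$.*

*(b) The lowest degree part of $(\mathbb C[E]^W)_\chi$ is a line. It generates this space under multiplication by $J$ and the derivations $\{g,\cdot\}$ with $g\in\mathfrak p$. Its degree determines $\chi$.*

**2.2.2. Corollary.** *(a) Each nonzero $R_\chi$ is a simple $\mathfrak g$-module. Its lowest degree part is a line, and all its degrees have the same parity.*

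*(b) Let $\delta$ be the difference between the highest and the lowest degree of $R_\chi$. To prove 2.1.1 it suffices to show that $\mathfrak g$ maps onto $\mathfrak{sl}(R_\chi)$ whenever $\delta\ge4$.*

*Proof :* By 2.2.1 and (1.1.1), a vector $v$ of lowest degree generates $R_\chi$ over $\mathfrak g$. This gives the claim on degrees. The representation $\chi$ is real, so 1.1.2 yields a nondegenerate form on $R_\chi$ for which the generators of $\mathfrak g$ are self-adjoint.

A proper submodule $U$ is graded and does not contain $v$. Hence the submodule $U^\perp$ contains the line of highest degree. Applying a power of $\Delta$ we get $v\in U^\perp$. So $U=0$, which proves (a).

If $\delta\le2$ then $\dim R_\chi\le2$, and the $\mathfrak{sl}_2$-triple already gives $\mathfrak{sl}(R_\chi)$. Now suppose that $\mathfrak g$ maps onto every factor. By Goursat's lemma it is the whole sum, unless two of the $R_\chi$ are isomorphic or dual to each other. This cannot happen, because the lowest eigenvalues of $\eta$ on them are distinct by 2.2.1(b). ∎

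## 3. Irreducible Lie algebras with an $\mathfrak{sl}_2$-triple

### 3.1. The setting

In this section $\mathfrak s\subset\mathfrak{sl}(V)$ is a semisimple Lie algebra which acts irreducibly on $V$ and contains an $\mathfrak{sl}_2$-triple $(e,\eta,-\Delta/4)$. We grade $\mathfrak s$ by $\mathrm{ad}\,\eta$. We grade modules by $\eta$, shifted so that the lowest degree is $0$. We make the following assumptions.

- We have $V=V_0\oplus V_2\oplus\dots\oplus V_\delta$, with $V_0=\mathbb Cv$.
- An element $P\in\mathfrak s$ of degree $4$ is given, with $[e,P]=0$ and $\Delta^2Pv\ne0$.
- The operators $e,\Delta,P$ are self-adjoint for a nondegenerate form on $V$.

Choose a Cartan subalgebra containing $\eta$, and a base for which $\eta$ is dominant. The simple roots have degree $0$ or $2$. These degrees are invariant under the opposition involution, since $\eta$ is conjugate to $-\eta$. The vector $v$ has the lowest weight, which we write $-\lambda$. Let $\theta$ be the highest root when $\mathfrak s$ is simple.

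**3.1.1. Lemma.** *(a) The module $V$ is not self-dual. So, if $\mathfrak s$ is simple, its type is $A$, or $D_p$ with $p\ge5$ odd, or $E_6$.*

*(b) If $e^2\in\mathfrak s$ then $\mathfrak s=\mathfrak{sl}(V)$.*

*(c) Assume that $\mathfrak s=\mathfrak{sl}(U)$, $V=\Lambda^jU$, $2j<\dim U$ and $\dim V_2\le2$. Then $U_0,\dots,U_{2j-2}$ are lines and $\dim U_{2j}=\dim V_2$. Let $u_0$ span $U_0$, put $u_i=e^iu_0$, and let $l$ be the number of nonzero $u_i$. Then $V_0$ is spanned by $u_0\wedge\dots\wedge u_{j-1}$, and we have $l>2j$ and $\delta=2j(l-j)$.*

*Proof :* (a) Comparing an invariant form with the given one, we get $\sigma\in GL(V)$ which anticommutes with $e,\Delta,P$. It commutes with $\eta$, so it acts on $V_0$ by a nonzero scalar. It acts on $\Delta^2Pv\in V_0$ by the opposite scalar, a contradiction.

(b) We have $[[\Delta,e^2],e^i]=16\,i\,e^{i+1}$. So $\mathfrak s$ contains $e^{\delta/2}$, which maps $V_0$ onto $V_\delta$ and kills the other pieces. This is a highest weight vector of $\mathrm{End}(V)$, of weight $\lambda+\lambda^*$. Hence $\mathfrak s$ is simple and $\theta=\lambda+\lambda^*$. This forces $\mathfrak s=\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, and (a) applies.

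(c) As $V_0$ is a line, it is the top exterior power of $U_0\oplus\dots\oplus U_{2i}$ for some $i$. Then $V_2=\mathrm{Hom}(U_{2i},U_{2i+2})$. Since $2j<\dim U$, the operator $\eta$ is negative on $U_{2i}$. So the dimensions of $U_0,\dots,U_{2i+2}$ do not decrease. Thus $U_0,\dots,U_{2i}$ are lines, $i=j-1$, and $l\ge2j$. If $l=2j$ we would have $\dim U=2j$. Comparing the lowest and highest wedges of the $u_i$ gives $\delta$. ∎

### 3.2. A sign criterion

**3.2.1. Proposition.** *Put $G=[[\Delta,P],P]$. Assume that $\dim V_2=1$, that $(e^2v,Pv)$ is a basis of $V_4$, and that $[P,G]=0$. Assume also that*
$$\Delta Pv\in\mathbb R\,ev,\qquad \Delta Gv\in\beta\,e^2v+\mathbb C\,Pv\quad\text{with }\beta<0.$$
*Then $\mathfrak s=\mathfrak{sl}(V)$.*

*Proof :* Let $\alpha$ be a simple root with $\langle\lambda,\alpha^\vee\rangle\ne0$, and let $e_\alpha$ be a root vector. Since $e_\alpha v\ne0$, the root $\alpha$ has degree $2$. Since $\dim V_2=1$, this root is unique and its neighbours have degree $2$. In particular $\mathfrak s$ is simple.

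We have $\Delta Gv=[\Delta,G]v$ and $\beta\neq0$, so $V_4\subset\mathfrak sv$. As $2\alpha$ is not a root, we get $e_\alpha^2v=0$. So $\lambda$ is the fundamental weight of $\alpha$. By 3.1.1(a), the opposition involution moves $\alpha$.

*Type $D_p$.* The root $\alpha$ is a spin node. The two spin nodes and the trivalent node have degree $2$. So the smallest coordinates of $\eta$ are $0,2,4$. The eigenvalue $2$ is simple in the vector representation, hence so is the eigenvalue $4$. In the half-spin representation this gives $\dim V_4=1$, a contradiction.

*Type $E_6$.* In Bourbaki's numbering we may assume that $\alpha$ is $\alpha_1$ or $\alpha_3$. Then $\alpha_1,\alpha_3,\alpha_5,\alpha_6$ have degree $2$.

If $\alpha=\alpha_3$, then $\alpha_4$ has degree $2$, and so has $\alpha_2$ because $\dim V_4=2$. Thus $e$ is principal. Its centralizer $\mathfrak s^e$ is zero in degree $4$, whereas it contains $P$.

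If $\alpha=\alpha_1$, the equality $\dim V_4=2$ forces $\alpha_4$ to have degree $0$ and $\alpha_2$ to have degree $2$. Thus $e$ is subregular, and $\mathfrak s^e$ has a basis in degrees $2,4,6,8,10,10,14,16$. The elements $P$ and $G$ span its parts of degree $4$ and $6$. We use two known facts.

- The functions on the Slodowy slice form the algebra $S(\mathfrak s^e)$, an element of degree $d$ having weight $d+2$. Modulo products, the Poisson bracket of two elements of $\mathfrak s^e$ is their Lie bracket [P].
- The nilpotent part of the slice is the surface $x^4+y^3+z^2=0$, with weights $6,8,12$ [Sl]. It is a Poisson subvariety, symplectic away from the origin.

So $P,G$ restrict to nonzero multiples of $x,y$. The Poisson structure of the surface is a nonzero multiple of the Jacobian one, since their ratio is a unit. The bracket of $x$ and $y$ is therefore a nonzero multiple of $z$. Hence $[P,G]\ne0$, a contradiction.

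*Type $A$.* We have $V=\Lambda^jU$ with $2j<\dim U$. Suppose that $j\ge2$. By 3.1.1(c) the space $U_4$ is a line, so $P$ preserves the span of the $u_i$. Identify this span with $\mathbb C[z]/(z^l)$. On it we have
$$e=z,\qquad\Delta=4\big(z\partial^2+(1-l)\partial\big),\qquad P=az^2,\qquad G=32a^2z^3,$$
with $a\ne0$. The vector $v$ is the Vandermonde determinant in $z_1,\dots,z_j$. Put $\pi_r=\sum z_i^r$, so that $\pi_0=j$. A direct computation gives
$$\Delta(\pi_rv)=4r\Big(\sum_{i+i'=r-1}\pi_i\pi_{i'}-l\,\pi_{r-1}\Big)v.$$
Hence
$$\Delta Pv=8a(2j-l)\,ev,\qquad \Delta Gv=384\,a^2\big((2j-l)\pi_2+\pi_1^2\big)v.$$
Since $l>2j$, the first formula shows that $a$ is real. The second one gives $\beta=384a^2>0$, a contradiction. So $j=1$. ∎

### 3.3. A quadratic criterion

**3.3.1. Proposition.** *Assume that $\dim V_2\le2$, $\delta\ge14$ and $\dim V\ne27$. Let $G\in\mathfrak s$ be a nonzero element of degree $6$ such that $[e,G]=0$ and $eG-P^2\in\mathfrak s$. Then $\mathfrak s=\mathfrak{sl}(V)$.*

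*Proof :* Suppose that $\mathfrak s=\mathfrak s'\oplus\mathfrak s''$ is a nontrivial decomposition, and write $e=e'+e''$, and so on. The component of $eG-P^2$ in $\mathfrak s'\otimes\mathfrak s''\subset\mathrm{End}(V)$ is
$$e'\otimes G''+G'\otimes e''-2P'\otimes P''=0.$$
The three terms have distinct bidegrees. We have $e',e''\ne0$, because $V_0$ is a line. So $G=0$, which is false. Thus $\mathfrak s$ is simple.

Suppose that $\langle\lambda,\theta^\vee\rangle\ge2$. The elements of $S^2\mathfrak s$ which act on $V$ as elements of $\mathfrak s$ form a submodule. It does not contain $e_\theta^2$, which generates a constituent of multiplicity one. So it is orthogonal to this constituent. In other words, $eG-P^2$ vanishes on the orbit of $e_\theta$, where $e,G,P$ are viewed as linear forms.

Pull these forms back to the basic affine space of the simply connected group. Its ring of functions is factorial, and is graded by the dominant weights. So $e=a^2d$ and $G=b^2d$, where $a,b,d$ are homogeneous, and $a,b$ have the same weight $\mu$. We have $\mu\ne0$, since $e,G$ are not proportional. Then $\theta-2\mu$ is dominant. This happens only for symplectic Lie algebras, and contradicts 3.1.1(a).

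Hence $\langle\lambda,\theta^\vee\rangle=1$. As $\dim V\ne27$, the module $V$ is a half-spin representation or an exterior power.

*Type $D_p$.* Write $\mathfrak s=\mathfrak{so}(U)=\Lambda^2U$. Since $p$ is odd, one coordinate of $\eta$ is zero, and so all of them are even. Since $V_0$ is a line, only one of them is zero. Thus $U$ is an orthogonal sum $U'\oplus U''$ of two simple $\mathfrak{sl}_2$-modules, of dimensions $2a+1\ge2b+1$. We have $\delta=a(a+1)+b(b+1)$, so $a\ge3$.

The highest weights of $\Lambda^2U'$ and $\Lambda^2U''$ are congruent to $2$ modulo $4$. So $P\in U'\otimes U''$, and $b\ge a-2$. As a map $U''\to U'$, the element $P$ has rank $a+b-1\ge3$.

The space $\Lambda^4U$ is a direct summand of $\mathrm{End}(V)$, so the hypothesis gives $e\wedge G=P\wedge P$. Let $e',G'$ be the components in $\Lambda^2U'$, and $G''$ the component in $\Lambda^2U''$. In $\Lambda^4U'$ we get $e'\wedge G'=0$. As $e'$ has rank $2a\ge6$, this implies $G'=0$. In $\Lambda^2U'\otimes\Lambda^2U''$ we then get $P\wedge P=e'\otimes G''$. The left hand side has rank at least $3$, a contradiction.

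*Type $A$.* Let $V=\Lambda^jU$ with $2j<\dim U$, and suppose that $j\ge2$. By 3.1.1(c) and $\delta\ge14$ we have $l\ge6$. Complete the $u_i$ to a homogeneous basis of $U$. An element of $\mathfrak s$ changes at most one factor of a basis vector of $\Lambda^jU$. So, for any two distinct basis vectors $w,w'$ of $U$,
$$ew\wedge Gw'+Gw\wedge ew'-2\,Pw\wedge Pw'\in w\wedge U+w'\wedge U.$$
For $(w,w')=(u_0,u_1)$ this reads $u_2\wedge Gu_0=-2\,Pu_0\wedge ePu_0$. We have $Pu_0\ne0$ because $Pv\ne0$, and $ePu_0\ne0$ because $l\ge6$. Therefore $Pu_0=au_2$ and $Gu_0=-2a^2u_3$, with $a\ne0$. For $(w,w')=(u_0,u_2)$ we now get $u_1\wedge u_5=0$. This contradicts $l\ge6$. So $j=1$. ∎

## 4. Computations

In each type we first check 2.2.1. We then apply section 3 to $V=R_\chi$ and to the image $\mathfrak s$ of $\mathfrak g$, assuming that $\delta\ge4$. This image is semisimple, being perfect and irreducible. The element $P$ is always a nonzero multiple of $P_4$. By 2.2.2 and 1.1.2, the only assumption of section 3.1 left to verify is $\Delta^2Pv\ne0$.

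### 4.1. Types $B_n$, $C_n$, $D_n$

Let $n\ge2$ in types $B,C$, and let $n=3$ or $n\ge5$ in type $D$. In the usual orthonormal coordinates put $b_j=\sum x_i^{2j}$. Then $J=\mathbb C[b_1,\dots,b_n]$ and $\{b_i,b_j\}=4ij\,b_{i+j-1}$. The polynomial $P_4$ is a multiple of
$$P=Kb_2+6b_1^2,\qquad K=2n-8+\omega\neq0,$$
where $\omega=\frac12,\,32,\,0$ in types $B,C,D$ respectively. We have $\{P,b_j\}\equiv8Kj\,b_{j+1}$ modulo $\mathfrak m^2$, which gives 2.2.1(a). The ring $\mathbb C[E]^W$ is $J$ in types $B,C$, and $J\oplus J\,x_1\cdots x_n$ in type $D$. This gives 2.2.1(b).

We have $V=Jv$. Put $a=\frac12-c$ in types $B,C$. In type $D$ put $a=\frac12$ if $v=1$, and $a=\frac32$ if $v=x_1\cdots x_n$. Write $\Delta(fv)=4\Delta'(f)v$ for $f\in J$. Then $\Delta'(fg)=\Delta'(f)g+f\Delta'(g)+\frac12\{f,g\}$, and
$$\Delta'b_1=\mu,\qquad\Delta'b_2=\nu b_1,\qquad\Delta'b_3=3\big(2+a-c(2n-3)\big)b_2-3c\,b_1^2,$$
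where $\mu=n(a-c(n-1))$ and $\nu=2(1+a-2c(n-1))$. Further,
$$G=2\{P,P\}=32\,(K^2b_3+12Kb_1b_2+36b_1^3).$$
We get $\Delta Pv=4\gamma\,ev$, and $\Delta Gv\equiv128\,\beta\,e^2v$ modulo $Pv$, with
$$\gamma=K\nu+12(\mu+1),\qquad\beta=-3cK^2+K\big(6a-12-c(12n+6)\big)+36\mu-72.$$
We claim that $\gamma\ne0$ and $\beta<0$.

(a) In types $B,C$ we have
$$\gamma=-\frac{(n-2)(8n-8+\omega)}n-\Big(c-\frac1n\Big)\big(2K(2n-1)+12n^2\big),$$
$$\beta=-9\omega-3c\big((K+2n+2)^2+12n^2-4(n+1)^2\big)<0.$$
The number $2nc$ is an integer, and $\delta=n(2nc-1)\ge4$. So $c\ge1/n$, with strict inequality if $n=2$. As $2K(2n-1)+12n^2>0$, we get $\gamma<0$.

(b) In type $D$ with $v=1$ we have
$$\gamma=4(n-1)\big(3-c(5n-8)\big),\qquad\beta=-72c(n-1)(n-2)<0.$$
The reduced denominator of $3/(5n-8)$ is larger than $n$ and differs from $2n-2$. So it is not an elliptic number, and $\gamma\ne0$.

(c) In type $D$ with $v=x_1\cdots x_n$ we have
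$$\gamma=4(n-1)\big(7-c(5n-8)\big),\qquad\beta=24(n-1)\big(2-3c(n-2)\big).$$
Here $\delta=n((2n-2)c-3)\ge4$. Both numbers are negative, because
$$c\ge\frac{3n+4}{2n(n-1)}>\frac7{5n-8}>\frac2{3(n-2)}.$$

The claim gives $\Delta^2Pv\ne0$. The space $V_2$ is spanned by $ev$, and $V_4$ by $e^2v$ and $Pv$. If $\dim V_4=2$ we apply 3.2.1. Otherwise $P$ acts on $V=Jv$ as a nonzero multiple of $e^2$, and we apply 3.1.1(b).

### 4.2. Type $A_{N-1}$

Here $c=k/N$ and $D=(N-1)(k-1)$. The $\Gamma$-isotypic components of $\mathbb C[E]^W$ are its even and odd parts. On the hyperplane $\sum x_i=0$ put $m_j=\frac1N\sum x_i^j$, so that $m_0=1$ and $m_1=0$. Put
$$\sigma=N+k,\qquad\pi=Nk,\qquad\mathcal D=N\Delta,\qquad\langle\,,\rangle=N\{\,,\}.$$
Then
$$\langle m_a,m_b\rangle=ab\,(m_{a+b-2}-m_{a-1}m_{b-1}),\qquad \mathcal Dm_d=d(d-1)(\sigma-1)m_{d-2}-d\pi\!\!\sum_{a+b=d-2}\!\!m_am_b.\tag{4.2.1}$$
The polynomial $P_d$ is a multiple of $g_d=\frac12\sum_i(-1)^i\binom dim_im_{d-i}$. Thus $g_2=m_2$ and
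$$g_4=m_4+3m_2^2,\qquad g_6=m_6+15m_2m_4-10m_3^2,\qquad g_8=m_8+28m_2m_6-56m_3m_5+35m_4^2.$$
The derivation $\partial=\frac14\langle g_4,\cdot\rangle$ preserves $\mathfrak p$, and $\partial m_j=j(m_{j+2}+3m_2m_j-m_3m_{j-1})$. Put $Z=m_2m_4-m_3^2-m_2^3$. Expanding, we find
$$\partial g_4=4g_6-36Z,\qquad \partial g_6-6g_8+45\,\partial Z=90\,(g_2g_6-g_4^2).\tag{4.2.2}$$
So $Z$ and $g_2g_6-g_4^2$ lie in $\mathfrak p$.

*Proof of 2.2.1 :* The algebra $J$ is generated by the $m_d$ with $d$ even and the $m_am_b$ with $a,b\ge3$ odd. For such $a$ we have
$$\langle g_d,m_a\rangle=da\sum_i(-1)^i\binom{d-1}im_i\,m_{a+d-2-i}\equiv da\,m_{a+d-2}$$
modulo $\mathfrak m\,\mathbb C[E]^W$. So $m_3$ generates the odd part, which proves (b).

The space $\mathfrak p+\mathfrak m^2$ is stable under the derivations $\langle g_d,\cdot\rangle$. It contains $m_3^2$, because it contains $Z$. If it contains $m_a^2$, these derivations show that it contains $m_am_b$ for all odd $b>a$. Applying $\partial$ to $m_am_{a+2}$, we see that it contains $m_{a+2}^2$. So it contains all the $m_am_b$. As it contains $g_d$, it contains $m_d$. This proves (a). ∎

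By 1.1.2, a nonzero ideal of $R$ which is stable under $\Delta$ equals $R$. Hence $R$ is the quotient of the free algebra $\mathbb C[m_2,m_3,\dots]$ by its largest proper graded $\mathcal D$-stable ideal. The formulas (4.2.1) are symmetric in $N$ and $k$. So the pair $(R,\mathfrak g)$ does not change when $N,k$ are exchanged. This is the level-rank symmetry known from [CEE].

The case $k=1$ is trivial, so we may assume that $N<k$. If $N\le3$ then $P_4$ is a nonzero multiple of $e^2$, and 3.1.1(b) applies. The case $N=4$ is type $D_3$.

Now let $5\le N<k$. We apply 3.3.1 with $P=g_4$ and $G=g_6/N$. The quadratic relation holds by (4.2.2). We have $v=1$ or $v=m_3$, so $\dim V_2\le2$ and $\delta\ge D-6\ge14$.

By [BEG] the Hilbert series of $R$ is $\prod_{i=2}^N(1-z^{k+i-1})/(1-z^i)$. So its even and odd parts have dimensions
$$d_\pm=\frac{C\pm C'}2,\qquad C=\frac1{N+k}\binom{N+k}N,\qquad C'=\binom{\lfloor N/2\rfloor+\lfloor k/2\rfloor}{\lfloor N/2\rfloor}.\tag{4.2.3}$$
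These are $26,16$ for $(N,k)=(5,6)$, and $38,28$ for $(5,7)$. In the other cases $C\ge\max(99,7\sigma)$ and $C'^2\le\sigma C$, whence $d_\pm>30$. Thus $\dim V\ne27$.

It remains to check that $\Delta^2Pv\ne0$ and $Gv\ne0$. The numbers $a_1=24\sigma-20\pi$ and $a_2=60\sigma-42\pi$ are negative. From (4.2.1) we get
$$\mathcal Dg_2=-2D,\qquad\mathcal Dg_4=a_1g_2,\qquad\mathcal Dg_6=a_2g_4.$$
This settles the case $v=1$. For $v=m_3$, put $w=m_5+2m_2m_3$ and $w'=m_7+9m_2m_5-5m_3m_4$. Then
$$\mathcal D(g_4m_3)=a_1m_2m_3+24w,\qquad\mathcal D(g_6m_3)=a_2g_4m_3+36w',$$
$$\mathcal D(m_2m_3)=(12-2D)m_3,\qquad\mathcal Dw=(24\sigma-14\pi)m_3,\qquad\mathcal Dw'=(60\sigma-32\pi)w.$$
Hence
$$\mathcal D^2(g_4m_3)=\big((20\pi-24\sigma)(2D-12)-24(14\pi-24\sigma)\big)m_3,$$
which is nonzero since $2D-12>24$. Also $\mathcal D^2(g_6m_3)\equiv a_1a_2\,m_2m_3$ modulo $w$. The Hilbert series shows that $m_2m_3$ and $w$ are independent in $R$. So $Gv\ne0$.

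### 4.3. Types $D_4$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$

In these types $J$ is one dimensional in degree $4$. So $P_4$ is a nonzero multiple of $e^2$, and 3.1.1(b) applies with $P=e^2$. Only 2.2.1 has to be proved. In (a), (b) and (c) the root system is simply laced.

(a) Let $z\neq0$ be an isotropic vector in the complexified plane of a subsystem $A_2$. Exactly $6(h-3)$ roots project to minuscule weights of this plane, and the remaining roots outside $A_2$ project to $0$. So $P_{6j}(z)$ is a nonzero multiple of $1+(h-3)(-27)^{-j}$. Hence $P_6$ is indecomposable in types $A_2,D_4,E_6,E_7$, and $P_{18}$ is indecomposable in type $E_8$. Indeed, in these degrees all decomposable invariants are divisible by $e$.

(b) Let $z=\alpha+i\alpha'$, for two orthogonal roots. The values of the roots at $z$ lie in $\{0,\pm1,\pm i,\pm1\pm i,\pm2,\pm2i\}$. Four of them have modulus $2$, and the values $\pm1$ occur as often as $\pm i$. We get $e(z)=P_6(z)=0$ and $P_8(z)>0$. We also get $P_{12}(z)>0$, since $4\cdot2^{12}>240\cdot2^6$. So $P_8$ and $P_{12}$ are indecomposable.

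(c) Let $I_d$ be the basic invariants of $W$, indexed by their degrees, in types $E_6,E_7,E_8$. Let $x$ be an eigenvector of $w\in W$ whose eigenvalue $\zeta$ has order $r$. The invariants of degree not divisible by $r$ vanish at $x$. The vector $\nabla I_d(x)$ lies in the $\zeta^{d-1}$-eigenspace of $w$. These gradients span the orthogonal complement $E_x$ of the roots vanishing at $x$, because the map from the quotient by the stabilizer of $x$ to the quotient by $W$ is étale at $x$.

Assume that $\zeta^{d-1}$ is an eigenvalue of $w$ on $E_x$, that $r$ divides $d+d'-2$, and that $d,d'$ are alone in their classes modulo $r$ among the degrees. Then $\nabla I_d(x)$ and $\nabla I_{d'}(x)$ span dual eigenspaces of $E_x$. Hence $\{I_d,I_{d'}\}(x)\ne0$. We use this for the following triples.

| Type | $(r;d,d')$ |
|---|---|
| $E_6$ | $(5;6,6)$, $(9;5,6)$ |
| $E_7$ | $(5;6,6)$, $(14;8,8)$, $(18;8,12)$ |
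| $E_8$ | $(7;8,8)$, $(20;8,14)$, $(24;12,14)$, $(30;12,20)$ |

For $r\ge9$ we can take $x$ regular [Sp], and then all the gradients are nonzero. For $r=5,7$ we take for $w$ a Coxeter element of a subsystem $A_{r-1}$. A root vanishing at $x$ is orthogonal to $A_{r-1}$, by Galois conjugation. These roots form a system $A_1,A_2,A_1$ in types $E_6,E_7,E_8$ respectively. So $1=\zeta^{d-1}$ is an eigenvalue of $w$ on $E_x$.

In each case the bracket is a basic invariant, with one exception: in type $E_6$ the bracket $\{I_6,I_6\}$ is a nonzero multiple of $I_5^2$ modulo $e$. Together with (a) and (b), this proves 2.2.1 in types $E_7$ and $E_8$.

(d) In type $E_6$ we take $I_6=P_6$ and $I_9=\{I_5,I_6\}$. This gives 2.2.1(b). The algebra $J$ is generated by $e,P_6,P_8,P_{12},I_5^2,I_5I_9,I_9^2$. The first five lie in the algebra generated by $\mathfrak p$. So do the last two, because
$$\{I_6,I_5^2\}=2I_5I_9,\qquad\{I_6,I_5I_9\}\equiv I_9^2\pmod{\mathfrak m^2}.$$

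(e) In type $D_4$ the algebra $J$ is free on generators of degrees $2,6,8,12$. So 2.2.1(a) follows from (a) and (b). The $J$-module $(\mathbb C[E]^W)_\chi$ has one generator of degree $0$ if $\chi$ is trivial, one of degree $12$ if $\chi$ is the sign, and two of degrees $4,8$ if $\dim\chi=2$. With the notation of 4.1, the polynomial $P_6$ is a multiple of $5b_1b_2-4b_3$. For $f=x_1x_2x_3x_4$ we have
$$\{5b_1b_2-4b_3,f\}=(16b_2+20b_1^2)f\notin Jf.$$
This gives the generator of degree $8$, and 2.2.1(b) follows.

(f) In types $F_4$ and $G_2$ the short roots form a system $D_4$ or $A_2$ with the same algebra $J$. Up to a factor $\sqrt\nu$, with $\nu=2$ or $3$, the long roots are the image of the short ones by an isometry normalizing $W$. This isometry acts by a sign in each degree of $\mathfrak m/\mathfrak m^2$. So $P_d$ is congruent to the short root sum times $1\pm\nu^{1+d/2}\ne0$, and 2.2.1 follows.

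The proofs of 2.1.1 and 1.2.2 are now complete.

## 5. Quantum representations

### 5.1. The punctured torus

Fix coprime integers $N,k\ge2$, and let $\Phi$ be of type $A_{N-1}$. For an integer $b\ge1$ put $\ell=k+bN$, $q=\exp(2\pi i/\ell)$ and $t=q^b$. Let $\mathcal Z$ be the space which the $SU(N)$ theory of level $\ell-N$ attaches to a torus with one puncture, colored by $S^{(b-1)N}\mathbb C^N$.

Let $\mathcal C$ be the set of dominant weights $\lambda$ with $(\lambda,\vartheta)\le k$. Put
$$x_\lambda=q^{-\lambda-b\rho},\qquad g(\lambda)=q^{(\lambda+b\rho,\lambda+b\rho)/2}.$$
The following description is due to Kirillov [Ki, sec. 5]. The Macdonald polynomials $M_\mu$, $\mu\in\mathcal C$, are defined at $(q,t)$. They form a basis of the functions on $\{x_\lambda\}$, and $M_\mu(x_0)\ne0$. Up to duality this space of functions is $\mathcal Z$. Up to scalars, one of the two standard Dehn twists maps $M_\mu$ to $g(\mu)M_\mu$, and the other one is multiplication by $g$.

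Let $\mathcal Z^0$ be the span of the $M_\mu$ with $\mu\in\mathcal C\cap Q$. Let $\mathcal Z^\pm\subset\mathcal Z^0$ be the eigenspaces of charge conjugation.

**5.1.1. Corollary.** *For almost all $b$, the $2N$-th powers of the two Dehn twists preserve $\mathcal Z^+$ and $\mathcal Z^-$, and they generate a Zariski dense subgroup of $PGL(\mathcal Z^+)\times PGL(\mathcal Z^-)$. The dimensions of these spaces are given by (4.2.3).*

*Proof :* The center of $SU(N)$ permutes the conjugacy classes of the $x_\lambda$. Since $(N,k)=1$, it acts freely, and each orbit contains exactly one $\lambda\in Q$. The space $\mathcal Z^0$ consists of the invariant functions. A central element multiplies $g(\lambda)$ by a $2N$-th root of unity. So both $2N$-th powers preserve $\mathcal Z^0$.

As $q^kt^N=1$, there is a $u$ with $u^{2N}=q$ and $u^{-2k}=t$. Distinct values of $b$ give distinct values of $u$. The $M_\mu$ with $\mu\in\mathcal C\cap Q$ are nonzero in $\mathbf V_u$, since $\mathrm{ev}(M_\mu)=M_\mu(x_0)$. The symmetric polynomials in $Y$ act on them by distinct characters. Their number is $|\mathcal C|/N=\dim R$. So they form a basis, and $\mathbf V_u\simeq\mathcal Z^0$ for almost all $b$.

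The pairing $\mathrm{ev}(\phi(f)f')$ is symmetric [C2, sec. 1]. Pairing with the $M_\lambda$, we see that evaluation at the points $q^{-\lambda}t^{-\rho}$, $\lambda\in\mathcal C\cap Q$, is well defined on $\mathbf V_u$ for almost all $u$.

For almost all real $u>0$, the formulas of section 1.3 show the following, up to scalars. The operator $\gamma_-^{-1}$ multiplies $M_\lambda$ by $q^{(\lambda,\lambda)/2}t^{(\lambda,\rho)}$, and $\gamma_+$ multiplies the value at $q^{-\lambda}t^{-\rho}$ by the same number. These identities are rational in $u$, so they hold for almost all $u$. Therefore the two $2N$-th powers act on $\mathcal Z^0$ as multiples of $\gamma_-^{-2N}$ and $\gamma_+^{2N}$. The corollary follows from 2.1.2. ∎

## References

[AS] M. Aganagic, S. Shakirov, *Knot homology and refined Chern–Simons index*, Comm. Math. Phys. 333 (2015).

[BEG] Y. Berest, P. Etingof, V. Ginzburg, *Finite-dimensional representations of rational Cherednik algebras*, Int. Math. Res. Not. (2003).

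[CEE] D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations I: the elliptic case*, arXiv:math/0702670.

[C1] I. Cherednik, *Double affine Hecke algebras*, London Math. Soc. Lecture Note Ser. 319 (2005).

[C2] I. Cherednik, *Jones polynomials of torus knots via DAHA*, arXiv:1111.6195.

[DGS] R. Detcherry, P. Godfard, R. Santharoubane, *On the density and surjectivity of SO(3)-Witten–Reshetikhin–Turaev quantum representations*, arXiv:2607.09633.

[G] A. Givental, *Convolution of invariants of groups generated by reflections and connected with simple singularities of functions*, Funct. Anal. Appl. 14 (1980).

[Ki] A. Kirillov, Jr., *On an inner product in modular tensor categories*, J. Amer. Math. Soc. 9 (1996).

[Ko] J. Korinman, *On the (in)finiteness of the image of Reshetikhin–Turaev representations*, arXiv:1412.2671.

[KSY] C. Kozçaz, S. Shakirov, W. Yan, *Argyres–Douglas theories, modularity of minimal models and refined Chern–Simons*, arXiv:1801.08316.

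[KM] G. Kuperberg, S. Ming, *On TQFT representations of mapping class groups with boundary*, arXiv:1809.06896.

[LW] M. Larsen, Z. Wang, *Density of the SO(3) TQFT representation of mapping class groups*, Comm. Math. Phys. 260 (2005).

[L] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).

[O] E. Opdam, *Lecture notes on Dunkl operators for real and complex reflection groups*, MSJ Memoirs 8 (2000).

[P] A. Premet, *Special transverse slices and their enveloping algebras*, Adv. Math. 170 (2002).

[R] J. Roberts, *Irreducibility of some quantum representations of mapping class groups*, arXiv:math/9909128.

[Sa] R. Santharoubane, *Limits of the quantum SO(3) representations for the one-holed torus*, arXiv:1202.1813.

[SXY] P. Shan, D. Xie, W. Yan, *Modularity for W-algebras and affine Springer fibres*, arXiv:2404.00760.

[Sl] P. Slodowy, *Simple singularities and simple algebraic groups*, Lecture Notes in Math. 815 (1980).

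[Sp] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[TY] V. Toledano Laredo, Y. Yang, *Universal KZB equations for arbitrary root systems*, arXiv:1801.10259.

[VV] M. Varagnolo, E. Vasserot, *Finite-dimensional representations of DAHA and affine Springer fibers: the spherical case*, Duke Math. J. 147 (2009).
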